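\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathcal M}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Bilinear fractional integrals without stopping times]{Weighted estimates for bilinear fractional integrals and their commutators without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two weight bump theorems of Hoang and Moen for the bilinear fractional integral and its iterated commutators with BMO functions. Calder\'on--Zygmund cubes and sparse families are replaced by one application of the Cauchy--Schwarz inequality, which serves for both ranges $p\leqslant q\leqslant 1$ and $1<p\leqslant q$. In the first range the target weight needs no logarithmic bump. The maximal function control theorem for $A_\infty$ weights also follows, without extrapolation.
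\end{abstract}

\maketitle

\section{Introduction}

This note concerns weighted bounds $L^{p_1}(v_1)\times L^{p_2}(v_2)\to L^q(u)$ for the operator
$$
\BI_\al(f,g)(x)=\int_{\R^n}\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy,\qquad 0<\al<n,
$$
and for its commutators. Commuting with a function $b$ in the first argument multiplies the integrand by $b(x)-b(x-y)$, and commuting in the second multiplies it by $b(x)-b(x+y)$. The general iterated commutator, with $b_1,\dots,b_m$ in the first argument and $b_{m+1},\dots,b_N$ in the second, is therefore
\begin{equation}\label{comm}
[\vec b,\BI_\al]_{\vec\beta}(f,g)(x)=\int_{\R^n}K(x,y)\,\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy,
\end{equation}
where $\vec\beta=(1,\dots,1,2,\dots,2)$ has $m$ ones and
$$
K(x,y)=\prod_{i=1}^m\bigl(b_i(x)-b_i(x-y)\bigr)\prod_{i=m+1}^N\bigl(b_i(x)-b_i(x+y)\bigr).
$$
We allow $N=0$, which gives $\BI_\al$ itself. Throughout, $\frac1p=\frac1{p_1}+\frac1{p_2}$.

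The unweighted theory of $\BI_\al$ is due to Grafakos \cite{G} and to Kenig and Stein \cite{KS}. Bump conditions for the linear fractional integral were found by P\'erez \cite{P94}, and for its commutator by Cruz-Uribe and Moen \cite{CM}. Moen \cite{M} proved a bump theorem for $\BI_\al$ when $p\leqslant q\leqslant1$. Hoang and Moen \cite{HM} added the range $1<p\leqslant q$ and treated the commutators \eqref{comm} in both ranges. Later Hoang \cite{H} enlarged the classes of weights and reached part of the range $p<1<q$.

The proof in \cite{HM} expands $K$ over subsets of the symbols, passes to shifted dyadic grids, selects Calder\'on--Zygmund cubes for a product of Orlicz averages, shows that these cubes are sparse, and regroups the dyadic sum under them. This is done once for each range. Sparse families are also the tool in \cite{H}, and in Cruz-Uribe's elementary treatment of the linear one weight theory \cite{C}.

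We will show that no cubes need to be selected. The sum to be estimated has the form $\sum_Q|Q|c_Q$, where $c_Q$ is a positive power of the side length times a product of averages of total degree at most two. Thus $\sqrt{c_Q}$ has degree at most one, and H\"older's inequality sums it over the subcubes of any cube. Expanding a square then gives
$$
\sum_Q|Q|\,c_Q\lesssim\int_{\R^n}\sup_{Q\ni x}c_Q\,dx,
$$
and the bump condition controls the last integrand pointwise. Apart from H\"older's inequality and duality, the proof of the bump theorems uses only the John--Nirenberg inequality and the weak $(1,1)$ bound for the Hardy--Littlewood maximal operator $M$.

The individual devices have precedents. The expansion of the square is the quadratic case of an argument of Cascante, Ortega and Verbitsky \cite[Proposition 2.2]{COV}. A packing condition like \eqref{pack} below is used by Lerner, Lorist and Ombrosi \cite[Section 8]{LLO} to obtain sparse bounds for dyadic sums. We keep the discretization of \cite{M}. From \cite{HM} we keep the use of H\"older's inequality on a single cube and the summation of an Orlicz average over one generation. Our contribution is to apply the quadratic argument to $\sqrt{c_Q}$ in place of the stopping time construction, and to treat the symbols differently when $q\leqslant1$.

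\section{Main Results}

We write $\av{f}{Q}=|Q|^{-1}\int_Qf$ and $\|\vec b\|=\prod_{i=1}^N\|b_i\|_{BMO}$. Orlicz averages and the class $B_\rho$ are recalled in Section \ref{prelim}. Fix $\delta>0$, and for $1<\rho<\infty$ and $k\geqslant0$ put
$$
\phi_{\rho,k}(t)=t^{\rho'}\log(e+t)^{(k+1)\rho'-1+\delta}.
$$
The weights satisfy $u\geqslant0$ and $0<v_1,v_2<\infty$ almost everywhere.

\begin{theorem}\label{main}
Let $0<\al<n$, $0\leqslant m\leqslant N$, $\vec b\in BMO^N$, $1<p_1,p_2<\infty$ and $p\leqslant q<\infty$. Consider either of the following cases.
\begin{enumerate}
\item[(a)] $q\leqslant1$, $r=s=1$, and $U(Q)=\av{u^{1/(1-q)}}{Q}^{(1-q)/q}$, read as $\esssup_Qu$ if $q=1$.
\item[(b)] $p>1$, $1<r<p_1$, $1<s<p_2$, $\frac1r+\frac1s=1$, and $U(Q)=\|u^{1/q}\|_{\psi,Q}$ with $\psi=\phi_{q',N}$.
\end{enumerate}
Let $\phi_1=\phi_{p_1/r,\,mr}$ and $\phi_2=\phi_{p_2/s,\,(N-m)s}$. If
\begin{equation}\label{bump}
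A=\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}\,U(Q)\,\bigl\|v_1^{-\frac r{p_1}}\bigr\|_{\phi_1,Q}^{\frac1r}\,\bigl\|v_2^{-\frac s{p_2}}\bigr\|_{\phi_2,Q}^{\frac1s}<\infty,
\end{equation}
then for $f\in L^{p_1}(v_1)$ and $g\in L^{p_2}(v_2)$ the integral \eqref{comm} converges absolutely $u$-almost everywhere, and
$$
\bigl\|[\vec b,\BI_\al]_{\vec\beta}(f,g)\bigr\|_{L^q(u)}\lesssim A\,\|\vec b\|\,\|f\|_{L^{p_1}(v_1)}\|g\|_{L^{p_2}(v_2)}.
$$
When $N=0$ one may instead take any Young functions with $\bar\phi_1\in B_{p_1/r}$, $\bar\phi_2\in B_{p_2/s}$ and, in case \textup{(b)}, $\bar\psi\in B_{q'}$.
\end{theorem}

In the numbering of the arXiv version of \cite{HM}, case (b) is Theorem 2.4, and the last sentence contains Theorems 2.1 and 2.2. Case (a) contains Theorem 2.3, in which the average of $u^{1/(1-q)}$ is replaced by its larger $L(\log L)^{qN/(1-q)}$ average. Section \ref{example} shows that our hypothesis can be strictly weaker.

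The same lemmas give the control theorems, Theorems 2.5 and 2.6 of \cite{HM}. Let
$$
\M_\al^{\Phi,\Psi}(f,g)(x)=\sup_{Q\ni x}|Q|^{\frac\al n}\|f\|_{\Phi,Q}\|g\|_{\Psi,Q}.
$$

\begin{theorem}\label{control}
Let $0<\al<n$, $0\leqslant m\leqslant N$, $\vec b\in BMO^N$, $1<r,s<\infty$ and $\frac1r+\frac1s=1$. Put $\Phi(t)=t^r\log(e+t)^{mr}$ and $\Psi(t)=t^s\log(e+t)^{(N-m)s}$. For every $w\in A_\infty$ and $0<q<\infty$,
$$
\bigl\|[\vec b,\BI_\al]_{\vec\beta}(f,g)\bigr\|_{L^q(w)}\lesssim\|\vec b\|\,\bigl\|\M_\al^{\Phi,\Psi}(f,g)\bigr\|_{L^q(w)}.
$$
\end{theorem}

Implicit constants depend only on $n$, $\al$, $N$, the exponents and the Young functions, and in Theorem \ref{control} also on $w$. We do not revisit the results of \cite{HM} on the maximal operators themselves, or the larger weight classes of \cite{H}.

\section{Preliminaries}\label{prelim}

Let $\D$ be the standard dyadic grid, $\ell(Q)$ the side length of a cube $Q$, and $3Q$ its concentric triple. A Young function is a continuous, convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. An example is
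$$
L_k(t)=t\log(e+t)^k,\qquad k\geqslant0.
$$
The associate function is $\bar\Phi(t)=\sup_{a\geqslant0}(at-\Phi(a))$. We write $\tau\in B_\rho$ if $\int_1^\infty\tau(t)t^{-\rho-1}\,dt<\infty$. The Orlicz average $\|f\|_{\Phi,Q}$ is the infimum of those $\lambda>0$ for which $\av{\Phi(|f|/\lambda)}{Q}\leqslant1$. Since $\Phi(t/\lambda)\leqslant\Phi(t)/\lambda$ for $\lambda\geqslant1$,
\begin{equation}\label{mod}
\|f\|_{\Phi,Q}\leqslant1+\av{\Phi(|f|)}{Q}.
\end{equation}
The John--Nirenberg inequality \cite{JN} provides $c,C>0$, depending only on $n$, such that
\begin{equation}\label{JN}
\bigl\langle\exp\bigl(2c\,|b-\av{b}{Q}|\bigr)\bigr\rangle_Q\leqslant C\qquad\text{for all cubes $Q$, if }\|b\|_{BMO}\leqslant1.
\end{equation}

The first lemma takes the place of sparse families.

\begin{lemma}\label{sum}
Let $\gamma>0$. For $i=1,2,3$, let $f_i$ be a bounded function, $\Phi_i$ a Young function and $\theta_i\geqslant0$, with $\theta_1+\theta_2+\theta_3\leqslant2$. Let $\mu_Q\in[0,\infty)$ satisfy $\mu_Q\leqslant\mu_R$ whenever $Q\subseteq R$, and put
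$$
c_Q=\mu_Q\,\ell(Q)^\gamma\prod_{i=1}^3\|f_i\|_{\Phi_i,3Q}^{\theta_i},\qquad Q\in\D.
$$
Then
$$
\sum_{Q\in\D}|Q|\,c_Q\leqslant C_{n,\gamma}\int_{\R^n}\sup_{x\in Q\in\D}c_Q\,dx.
$$
\end{lemma}

\begin{proof}
For $R\in\D$ and $j\geqslant0$, let $\D_j(R)$ consist of the dyadic subcubes of $R$ of side $2^{-j}\ell(R)$. Their triples lie in $3R$ and overlap at most $3^n$ times. So if $\|f\|_{\Phi,3R}=1$, then \eqref{mod} gives
$$
\sum_{Q\in\D_j(R)}\frac{|Q|}{|R|}\,\|f\|_{\Phi,3Q}\leqslant1+\frac1{|R|}\int_{3R}\Phi(|f|)\leqslant(1+3^n)\|f\|_{\Phi,3R}.
$$
By homogeneity, the inequality between the two ends holds for all bounded $f$. Put $a_Q=\sqrt{c_Q}$. The exponents $\theta_i/2$ add up to at most $1$, so H\"older's inequality for the probability weights $|Q|/|R|$ yields
$$
\sum_{Q\in\D_j(R)}|Q|\,a_Q\leqslant(1+3^n)\,2^{-j\gamma/2}\,|R|\,a_R.
$$
Summing in $j$, we obtain $\kappa=\kappa(n,\gamma)$ with
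\begin{equation}\label{pack}
\sum_{Q\in\D,\,Q\subseteq R}|Q|\,a_Q\leqslant\kappa\,|R|\,a_R.
\end{equation}

Fix a finite family $\mathscr F\subset\D$, and let
$$
\Sigma=\sum_{Q\in\mathscr F}|Q|\,a_Q^2,\qquad S=\sum_{Q\in\mathscr F}a_Q\chi_Q,\qquad a=\sup_{Q\in\D}a_Q\chi_Q.
$$
Two dyadic cubes that meet are nested, so \eqref{pack} gives
$$
\int S^2\leqslant2\sum_{R\in\mathscr F}a_R\sum_{Q\subseteq R}|Q|\,a_Q\leqslant2\kappa\,\Sigma.
$$
By the Cauchy--Schwarz inequality, $\Sigma\leqslant\int aS\leqslant\|a\|_2(2\kappa\Sigma)^{1/2}$. Since $\Sigma$ is finite, $\Sigma\leqslant2\kappa\int a^2$. Now let $\mathscr F$ increase to $\D$.
\end{proof}

The second lemma is known: it combines O'Neil's generalized H\"older inequality \cite{O} with P\'erez's maximal theorem \cite{P95}. For completeness we prove it, by the usual distribution function argument.

\begin{lemma}\label{max}
Let $1<\rho<\infty$ and $k\geqslant0$. Suppose that $\phi=\phi_{\rho,k}$, or that $k=0$ and $\phi$ is a Young function with $\bar\phi\in B_\rho$. For each $0\leqslant F\in L^\rho(\R^n)$ there is a function $F^*$ with $\|F^*\|_\rho\lesssim\|F\|_\rho$ such that
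$$
\|Fw\|_{L_k,3Q}\leqslant\|w\|_{\phi,3Q}\,F^*(x)
$$
for every cube $Q$, every $x\in Q$ and every $w\geqslant0$ with $\|w\|_{\phi,3Q}<\infty$.
\end{lemma}

\begin{proof}
There is a continuous non-negative $\tau\in B_\rho$ such that
\begin{equation}\label{young}
L_k(at)\lesssim1+\phi(a)+\tau(t),\qquad a,t\geqslant0.
\end{equation}
In the second case take $\tau=\bar\phi$. In the first, put $d=k+1+\delta(\rho-1)$ and $\tau(t)=t^\rho\log(e+t)^{k-d}$. If $a\leqslant t^{\rho-1}\log(e+t)^{-d}$, then $L_k(at)\lesssim\tau(t)$. Otherwise $\log(e+t)\lesssim\log(e+a)$, so $t^{\rho-1}\lesssim a\log(e+a)^d$ and
$$
L_k(at)\lesssim a^{\rho'}\log(e+a)^{d(\rho'-1)+k}=\phi(a).
$$
This proves \eqref{young}, which remains true after we redefine $\tau$ to be $0$ on $[0,1]$.

Let $F^*(x)$ be the supremum of $\|Fw\|_{L_k,R}$ over open cubes $R\ni x$ and $w\geqslant0$ with $\|w\|_{\phi,R}\leqslant1$. Only the norm bound needs proof. For every $\lambda>0$, \eqref{mod} and \eqref{young} give $F^*/\lambda\leqslant C\bigl(1+M(\tau(F/\lambda))\bigr)$. The weak $(1,1)$ bound for $M$ then gives $|\{F^*>2C\lambda\}|\lesssim\int\tau(F/\lambda)$. Hence
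\[
\|F^*\|_\rho^\rho\lesssim\int_{\R^n}\int_0^\infty\lambda^{\rho-1}\tau\bigl(F(x)/\lambda\bigr)\,d\lambda\,dx=\|F\|_\rho^\rho\int_1^\infty\frac{\tau(t)}{t^{\rho+1}}\,dt.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may assume that $\|b_i\|_{BMO}=1$ for each $i$ and that $f,g\geqslant0$. Let $T(x)$ be the integral \eqref{comm} with $|K|$ in place of $K$. It is enough to estimate $T$, and by monotone convergence we may take $f$ and $g$ bounded. For $x\in Q\in\D$ put
$$
T_Q(x)=\frac1{|Q|}\int_{|y|\leqslant\ell(Q)}|K(x,y)|\,f(x-y)\,g(x+y)\,dy.
$$
In this integral $x\pm y\in3Q$. Splitting the integral for $T$ into the shells $2^{j-1}<|y|\leqslant2^j$ gives
\begin{equation}\label{disc}
T\lesssim\sum_{Q\in\D}\ell(Q)^\al\,T_Q\,\chi_Q.
\end{equation}
We first bound a single term by means of
$$
P_Q=\|f^r\|_{L_{mr},3Q}^{\frac1r}\,\|g^s\|_{L_{(N-m)s},3Q}^{\frac1s}.
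$$

\begin{lemma}\label{local}
Let $Q\in\D$.
\begin{enumerate}
\item[(a)] If $r=s=1$, then $\av{T_Q}{Q}\lesssim P_Q$.
\item[(b)] If $\frac1r+\frac1s=1$, $0<\theta\leqslant1$ and $h\geqslant0$, then $\av{T_Q^\theta h}{Q}\lesssim P_Q^\theta\,\|h\|_{L_N,3Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=1+\max_i|b_i-\av{b_i}{3Q}|$, with $\omega=1$ if $N=0$, and let $E=e^{c\omega}$. By \eqref{JN} we have $\av{E}{3Q}\leqslant\av{E^2}{3Q}\lesssim1$. Also
\begin{equation}\label{ker}
|K(x,y)|\leqslant2^N\max\{\omega(x),\omega(x-y)\}^m\,\max\{\omega(x),\omega(x+y)\}^{N-m}.
\end{equation}
For fixed $k\geqslant0$, considering $t\geqslant e^{cz/2}$ and $t<e^{cz/2}$ separately shows that
\begin{equation}\label{exp}
z^kt\lesssim L_k(t)+e^{cz},\qquad z,t\geqslant0.
\end{equation}

(a) By homogeneity, assume that both factors of $P_Q$ equal $1$. Then $\tilde f=L_m(f)+E$ and $\tilde g=L_{N-m}(g)+E$ have averages $\lesssim1$ on $3Q$. Taking for $z$ in \eqref{exp} each of the two maxima in \eqref{ker}, we get
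$$
|K(x,y)|\,f(x-y)\,g(x+y)\lesssim\bigl(\tilde f(x-y)+E(x)\bigr)\bigl(\tilde g(x+y)+E(x)\bigr).
$$
Any two of $x$, $x-y$, $x+y$ are linear coordinates on $\R^{2n}$. Multiplying out and integrating therefore gives
$$
\av{T_Q}{Q}\lesssim\av{\tilde f}{3Q}\av{\tilde g}{3Q}+\av{\tilde f}{3Q}\av{E}{3Q}+\av{E}{3Q}\av{\tilde g}{3Q}+\av{E^2}{3Q}\lesssim1.
$$

(b) By \eqref{exp} and homogeneity,
\begin{equation}\label{osc}
\av{\omega^kH}{3Q}\lesssim\|H\|_{L_k,3Q},\qquad H\geqslant0.
\end{equation}
Since $\omega\geqslant1$, each maximum in \eqref{ker} is at most the product of its two entries. H\"older's inequality in $y$ and \eqref{osc} now give
$$
T_Q(x)\lesssim\omega(x)^N\,\av{\omega^{mr}f^r}{3Q}^{\frac1r}\,\av{\omega^{(N-m)s}g^s}{3Q}^{\frac1s}\lesssim\omega(x)^NP_Q.
$$
Thus $T_Q^\theta h\lesssim P_Q^\theta\,\omega^Nh$ on $Q$, and we apply \eqref{osc} once more.
\end{proof}

We now bring in the weights. We may assume that $u$ is not almost everywhere zero. The three weight factors in \eqref{bump} are then positive on large cubes, and hence finite on every cube. Truncating $u$ does not increase $A$, so we may also assume that $u$ is bounded. Normalize $\|f\|_{L^{p_1}(v_1)}=\|g\|_{L^{p_2}(v_2)}=1$.

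Apply Lemma \ref{max} to $F=f^rv_1^{r/p_1}$ with $(\rho,k,\phi)=(p_1/r,\,mr,\,\phi_1)$, and to $G=g^sv_2^{s/p_2}$ with $(p_2/s,\,(N-m)s,\,\phi_2)$. The function $W=(F^*)^{1/r}(G^*)^{1/s}$ satisfies $\|W\|_p\lesssim1$ by H\"older's inequality, and
$$
P_Q\leqslant\bigl\|v_1^{-\frac r{p_1}}\bigr\|_{\phi_1,3Q}^{\frac1r}\,\bigl\|v_2^{-\frac s{p_2}}\bigr\|_{\phi_2,3Q}^{\frac1s}\,\inf_QW.
$$
As in Hedberg's argument \cite{He}, we use $|Q|^{1/p}\inf_QW\leqslant\|W\|_p\lesssim1$ to absorb a power of $|Q|$. Since $p\leqslant q$, condition \eqref{bump} on $3Q$ gives
\begin{equation}\label{point}
\ell(Q)^\al P_Q\,U(3Q)\lesssim A\,|Q|^{\frac1p-\frac1q}\inf_QW\lesssim A\,W(x)^{\frac pq},\qquad x\in Q.
\end{equation}

\smallskip
\noindent\emph{Case} (a). By H\"older's inequality and Lemma \ref{local}(a),
$$
\av{T_Q^qu}{Q}\leqslant\av{T_Q}{Q}^q\,U(Q)^q\lesssim P_Q^q\,U(3Q)^q.
$$
Put $c_Q=\bigl(\ell(Q)^\al P_Q\,U(3Q)\bigr)^q$. Lemma \ref{sum} applies with $\gamma=\al q$ and $(\theta_1,\theta_2,\theta_3)=(q,q,1-q)$. Indeed, if $q<1$ the third average is $\av{u^{1/(1-q)}}{3Q}$ and $\mu_Q=1$; if $q=1$ there is no third average and $\mu_Q=\esssup_{3Q}u$. Since $q\leqslant1$, we may take $q$th powers term by term in \eqref{disc}. With Lemma \ref{sum} and \eqref{point}, this gives
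$$
\int T^qu\lesssim\sum_{Q\in\D}|Q|\,c_Q\lesssim\int\sup_{Q\ni x}c_Q\,dx\lesssim A^q\int W^p\lesssim A^q.
$$

\smallskip
\noindent\emph{Case} (b). Let $h\geqslant0$ be bounded with $\|h\|_{q'}=1$, and let $h^*$ be given by Lemma \ref{max} with $(\rho,k,\phi)=(q',N,\psi)$. Put $c_Q=\ell(Q)^\al P_Q\,\|hu^{1/q}\|_{L_N,3Q}$. For $x\in Q$ the last factor is at most $U(3Q)h^*(x)$, so $c_Q\lesssim A\,W(x)^{p/q}h^*(x)$ by \eqref{point}. Lemma \ref{sum} applies with $\gamma=\al$, $\mu_Q=1$ and $(\theta_1,\theta_2,\theta_3)=(\frac1r,\frac1s,1)$. Together with \eqref{disc} and Lemma \ref{local}(b), it gives
$$
\int Tu^{\frac1q}h\lesssim\sum_{Q\in\D}|Q|\,c_Q\lesssim A\int W^{\frac pq}h^*\leqslant A\,\|W\|_p^{\frac pq}\|h^*\|_{q'}\lesssim A.
$$
By duality $\|T\|_{L^q(u)}\lesssim A$, and the proof is complete. \qed

\section{Proof of Theorem \ref{control}}

We use the following classical facts \cite[Chapter 7]{D}, in which $1<\sigma<\infty$. The classes $A_\sigma$ increase with $\sigma$, and their union is $A_\infty$. If $w\in A_\sigma$, then $w^{1-\sigma'}\in A_{\sigma'}$, $w\in A_{\sigma-\epsilon}$ for some $\epsilon>0$, and $M$ is bounded on $L^\sigma(w)$.

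Choose $\sigma>\max\{1,q\}$ with $w\in A_\sigma$, and put $\theta=q/\sigma<1$ and $\nu=w^{1-\sigma'}$. Choose $1<\eta<\sigma'$ with $\nu\in A_{\sigma'/\eta}$. Keep the reductions and notation that precede Lemma \ref{local}, and write $\M=\M_\al^{\Phi,\Psi}(f,g)$.

Let $h\geqslant0$ be bounded. We have $L_{mr}(t^r)\lesssim\Phi(t)$, $L_{(N-m)s}(t^s)\lesssim\Psi(t)$ and $L_N(t)\lesssim1+t^\eta$. Hence, for $x\in Q$,
$$
\ell(Q)^\al P_Q\lesssim\M(x),\qquad\|h\|_{L_N,3Q}\lesssim M(h^\eta)(x)^{\frac1\eta}.
$$
Use \eqref{disc}, Lemma \ref{local}(b), and Lemma \ref{sum} with $\gamma=\al\theta$ and exponents $(\frac\theta r,\frac\theta s,1)$. Then apply H\"older's inequality and the boundedness of $M$ on $L^{\sigma'/\eta}(\nu)$. We obtain
\begin{align*}
\int T^\theta h&\lesssim\sum_{Q\in\D}|Q|\,\bigl(\ell(Q)^\al P_Q\bigr)^\theta\,\|h\|_{L_N,3Q}\\
&\lesssim\int\M^\theta\,M(h^\eta)^{\frac1\eta}\lesssim\|\M^\theta\|_{L^\sigma(w)}\,\|h\|_{L^{\sigma'}(\nu)}.
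\end{align*}
By duality $\|T^\theta\|_{L^\sigma(w)}\lesssim\|\M^\theta\|_{L^\sigma(w)}$. Since $\theta\sigma=q$, this is the theorem. \qed

\section{An example}\label{example}

The logarithmic bump on $u$ in \cite[Theorem 2.3]{HM} arises because the factors $|b_i(x)-\av{b_i}{3Q}|$ are grouped with $u$ and raised to the power $q/(1-q)$, a step that requires $q<1$. In Lemma \ref{local}(a) these factors are absorbed by $f$ and $g$. This removes the bump and covers $q=1$ by the same estimate.

To see that more weights are admitted, let $N\geqslant1$ and take
$$
p=q=\frac n{n+\al}\in\Bigl(\frac12,1\Bigr),\qquad p_1=p_2=2p,\qquad v_1=v_2=1.
$$
Then $\frac\al n=\frac{1-q}q$, so \eqref{bump} says exactly that $u^{1/(1-q)}\in L^1(\R^n)$. The condition in \cite{HM} also requires $u^{1/(1-q)}$ to lie locally in $L(\log L)^k$, where $k=qN/(1-q)$. The weight defined by
$$
u(x)^{\frac1{1-q}}=|x|^{-n}\Bigl(\log\frac e{|x|}\Bigr)^{-1-k}\chi_{\{|x|<1\}}(x)
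$$
satisfies the first requirement but not the second.

\begin{thebibliography}{99}

\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \textit{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. \textbf{53} (2004), 845--882; arXiv:math/0309286.

\bibitem{C} D. Cruz-Uribe, \textit{Elementary proofs of one weight norm inequalities for fractional integral operators and commutators}, arXiv:1507.02559 (2015).

\bibitem{CM} D. Cruz-Uribe and K. Moen, \textit{Sharp norm inequalities for commutators of classical operators}, Publ. Mat. \textbf{56} (2012), 147--190.

\bibitem{D} J. Duoandikoetxea, \textit{Fourier Analysis}, Graduate Studies in Mathematics 29, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{G} L. Grafakos, \textit{On multilinear fractional integrals}, Studia Math. \textbf{102} (1992), 49--56.

\bibitem{He} L. I. Hedberg, \textit{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

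\bibitem{H} C. Hoang, \textit{Weighted estimates for a bilinear fractional integral operator and its commutator: A union condition}, arXiv:2410.02889 (2024).

\bibitem{HM} C. Hoang and K. Moen, \textit{Weighted estimates for bilinear fractional integral operators and their commutators}, arXiv:1601.07590 (2016).

\bibitem{JN} F. John and L. Nirenberg, \textit{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{KS} C. E. Kenig and E. M. Stein, \textit{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \textit{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022), e15; arXiv:2106.16202.

\bibitem{M} K. Moen, \textit{New weighted estimates for bilinear fractional integral operators}, Trans. Amer. Math. Soc. \textbf{366} (2014), 627--646.

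\bibitem{O} R. O'Neil, \textit{Fractional integration in Orlicz spaces. I}, Trans. Amer. Math. Soc. \textbf{115} (1965), 300--328.

\bibitem{P94} C. P\'erez, \textit{Two weighted inequalities for potential and fractional type maximal operators}, Indiana Univ. Math. J. \textbf{43} (1994), 663--683.

\bibitem{P95} C. P\'erez, \textit{On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. \textbf{71} (1995), 135--157.

\end{thebibliography}

\end{document}
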